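\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\cp{{\mathcal P}}
\def\zz{{\mathbb Z}}
\def\ff{{\mathbb F}}
\def\dl{{\sf dl}}
\def\ad{\operatorname{ad}}
\def\lf{{\mathfrak f}}
\def\lgr{{\mathfrak g}}
\def\lh{{\mathfrak h}}
\def\lr{{\mathfrak r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Derived length and subgroup lattices]{Derived length has no subgroup lattice characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d \geq 2$ there are two $p$-group structures on one finite set that have the same subgroups, power maps and irreducible characters, but have derived lengths $d$ and $d+1$. Thus there is no $d \geq 1$ for which the subgroup lattice of a finite group determines whether its derived length is at most $d$. We also show that a lattice isomorphism preserving orders and normality can raise derived length $d$ to at most $\lfloor 3d/2 \rfloor$. This bound is attained for $d \leq 3$.
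\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

We write $\cl(G)$ for the lattice of subgroups of a finite group $G$ and, when $G$ is solvable, $\dl(G)$ for its derived length. A {\it projectivity} from $G$ to a group $H$ is a lattice isomorphism from $\cl(G)$ to $\cl(H)$. The class of finite solvable groups is closed under projectivities, and so is the class of those with Fitting length at most $k$, for each $k \geq 2$. We settle the corresponding question for derived length.

\begin{thm} \label{none}
There is no $d \geq 1$ for which the class of finite solvable groups of derived length at most $d$ is closed under projectivities.
\end{thm}

The case $d=1$ is classical, as $\zz_3 \times \zz_3$ and $S_3$ have isomorphic subgroup lattices. For Fitting length, the failure stops with examples of this kind. For derived length it occurs at every value, and it persists when one is given the character table along with the lattice. The following result, proved in Section \ref{exsec}, completes the proof of Theorem \ref{none}.

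\begin{thm} \label{pairs}
Let $d \geq 2$. For every sufficiently large prime $p$, there exist finite $p$-groups $G$ and $G^*$ with the same underlying set such that
\begin{enumerate}
\item $G$ and $G^*$ have the same subgroups and the same power maps,
\item $G$ and $G^*$ have the same conjugacy classes and the same irreducible complex characters, and
\item $\dl(G)=d$ and $\dl(G^*)=d+1$.
\end{enumerate}
\end{thm}

The projectivity in Theorem \ref{pairs} preserves both the orders of subgroups and their normality. In Section \ref{ubsec}, we bound the effect of any such projectivity on derived length.

\begin{thm} \label{bound}
Let $G$ be a finite solvable group with $\dl(G)=d$. Assume that some projectivity from $G$ to $H$ preserves orders and sends normal subgroups to normal subgroups. Then $\dl(H) \leq \lfloor 3d/2 \rfloor$.
\end{thm}

Under its hypotheses, Theorem \ref{bound} roughly halves the known bound $3d-1$ (Theorem \ref{known} below). It is sharp for $d=1$, and Theorem \ref{pairs} shows that it is sharp for $d=2$ and $d=3$. We do not determine the best bound for larger $d$, or for arbitrary projectivities. In particular, we do not know whether a projectivity can raise derived length by two.

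\subsection{Background and motivation}

The invariance of solvability under projectivities of finite groups is due to M. Suzuki \cite{Su} and G. Zacher \cite{Za}. The result on Fitting length mentioned above is due to R. Schmidt, and can be found in \cite[Chapters 4 and 5]{Sch}. B. V. Yakovlev showed in \cite{Ya} that the derived length of a projective image of a solvable group $G$ is bounded in terms of that of $G$. Work of F. Menegazzo (beginning with \cite{Me}), G. Busetto and F. Napolitani on the images of normal subgroups led to the following bound.

\begin{thm}[See Section 6.6 of \cite{Sch}] \label{known}
If $G$ is solvable of derived length $d \geq 1$ and there is a projectivity from $G$ to $H$, then $H$ is solvable of derived length at most $3d-1$.
\end{thm}

In several settings, derived length is preserved exactly. D. W. Barnes and G. E. Wall showed in \cite{BaWa} that a projectivity preserving normalizers also preserves commutator subgroups. By a result of R. F. Spring \cite{Sp}, this applies to all projectivities between finite $p$-groups of exponent $p$. More recently, S. Kayacan showed in \cite{Ka} that the lattice of subracks of a finite solvable group determines its derived length. In the other direction, R. Baer found in \cite{Ba} nonabelian $p$-groups whose subgroup lattices are those of abelian groups. We know of no earlier projectivities that change derived lengths of arbitrarily large size.

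For character tables, the analogous question was answered by S. Mattarei.

\begin{thm}[See \cite{Ma1,Ma2,Ma3}] \label{matt}
For each $d \geq 2$, there exist finite groups of derived lengths $d$ and $d+1$ that have identical character tables.
\end{thm}

Theorem \ref{pairs} adds the power maps and the full subgroup lattice to the data shared by the groups in Theorem \ref{matt}. Mattarei reaches large $d$ by taking wreath products, but even direct products fail to respect projectivities. We construct a pair for each $d$ directly, by altering the bracket of a nilpotent Lie ring by multiples of one central element $z$. The main task is to arrange that $z$ lies in the subring generated by $x$ and $y$ whenever the bracket of $x$ and $y$ is altered, and to do so without raising the derived length of the original ring.

Several of our ingredients have precedents. E. C. Dade \cite{Da} used Lie algebras to find nonisomorphic groups with the same character table and power maps. We compare characters by means of a condition that goes back to A. R. Camina \cite{Ca}, and conditions of this type are also used by Mattarei. Finally, $p$-groups in which a prescribed central section is met by many cyclic subgroups appear in the work of C. M. Scoppola \cite{Sc} and of J. Malestein and A. Putman \cite{MaPu}. Lemma \ref{generic} is a statement of the same kind for subrings with two generators.

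\section{Definitions and notation}

For a group or Lie ring $X$, the terms of the derived series are $X=X^{(0)},X^{(1)},\ldots$, and those of the lower central series are $X=\gamma_1(X),\gamma_2(X),\ldots$. We often write $X',X''$ for $X^{(1)},X^{(2)}$. Recall that $X^{(i)} \subseteq \gamma_{2^i}(X)$. In a Lie ring, $\ad(x)$ is the map $y \mapsto [x,y]$.

We pass from Lie rings to groups by the Lazard correspondence.

\begin{thm}[See \cite{La} or Chapter 10 of \cite{Kh}] \label{laz}
Let $L$ be a finite Lie ring of $p$-power order that is nilpotent of class less than $p$. The Baker--Campbell--Hausdorff formula makes the set $L$ into a group $G$, in which $x^k=kx$ and $gxg^{-1}=\exp(\ad(g))(x)$. The subgroups of $G$ are the subrings of $L$, the normal subgroups of $G$ are the ideals of $L$, and $G^{(i)}=L^{(i)}$ for all $i$. The construction is compatible with passage to subrings and quotients.
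\end{thm}

For a finite $p$-group $N$, let $\Omega_i(N)$ be the subgroup generated by the elements of order dividing $p^i$, and let $\mho_i(N)$ be the subgroup generated by all $p^i$-th powers.

We write $\cp$ for the class of images of finite abelian groups under projectivities that preserve orders. This class is closed under taking subgroups and quotients. A member of $\cp$ has only one Sylow subgroup for each prime, and is therefore nilpotent. Its subgroup lattice is modular, and it has no quaternion subgroup of order eight. So, K. Iwasawa's description of modular $p$-groups gives the following.

\begin{thm}[See \cite{Iw} or Theorem 2.3.1 of \cite{Sch}] \label{iwa}
Let $N \in \cp$ be a $p$-group. Then $N=A\langle g \rangle$, where $A$ is an abelian normal subgroup and $g^{-1}ag=a^\lambda$ for all $a \in A$. Here $\lambda=1+p^s$ for some $s \geq 1$, and $s \geq 2$ if $p=2$.
\end{thm}

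In particular, all members of $\cp$ are metabelian.

\section{The proof of Theorem \ref{pairs}} \label{exsec}

Fix $d \geq 2$ and set $c=2^{d-1}$. Let $E$ be the Lie algebra of strictly upper triangular matrices over $\ff_p$, with rows and columns indexed by $0,\ldots,2c$. We grade $E$ by giving the matrix unit $e_{ij}$ degree $j-i$. Then $E$ is generated by its $2c$ matrix units of degree one, $\gamma_k(E)$ is spanned by the matrix units of degree at least $k$, and $E^{(i)}=\gamma_{2^i}(E)$. In particular, $E^{(d)}$ is spanned by the central element $e_{0,2c}$. Set
\[
P:=E/E^{(d)}, \qquad B:=\gamma_c(P)=P^{(d-1)}.
\]
So, $\gamma_{2c}(P)=0$, and $B$ is a nonzero abelian ideal of $P$. Each $x \in P$ has well defined entries $x_{ij}$ for $(i,j) \neq (0,2c)$.

For $x,y \in P$, let $\beta(x,y)$ be the $(0,2c)$ entry of the bracket of any preimages of $x$ and $y$ in $E$. Then $\beta$ is an alternating bilinear form, and the Jacobi identity in $E$ gives
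\begin{equation} \label{cocycle}
\beta([x,y],w)+\beta([y,w],x)+\beta([w,x],y)=0.
\end{equation}
Matrix multiplication shows that
\begin{equation} \label{onB}
\beta(x,y)=x_{0,c}\,y_{c,2c}-y_{0,c}\,x_{c,2c} \quad \mbox{for all } x,y \in B.
\end{equation}

By a {\it cover}, we mean a triple $(S,\pi,z)$ such that
\begin{itemize}
\item $S$ is a finite nilpotent Lie ring of $p$-power order with $S^{(d)}=0$,
\item $\pi:S \rightarrow P$ is a surjective homomorphism, and
\item $z \in \ker \pi$ is central in $S$ and has additive order $p$.
\end{itemize}
We will build three covers and then glue them together. Those in Lemmas \ref{power} and \ref{generic} will control subgroups, and the one in Lemma \ref{camina} will control characters.

\begin{lemma} \label{power}
For each $n \geq 1$, there is a cover $(S_1,\pi_1,z_1)$ such that $\gamma_{2c}(S_1)=0$ and
\[
p^nx=\pi_1(x)_{0,c}\,z_1 \quad \mbox{whenever } \pi_1(x) \in B.
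\]
\end{lemma}

\begin{proof}
Let $T$ be the Lie ring of strictly upper triangular matrices over $\zz/p^{n+1}\zz$, indexed by $0,\ldots,c$. Set
\[
S_1:=\{(a,y) \in T \times P: a_{ij} \equiv y_{ij} \bmod p \mbox{ for } 0 \leq i<j \leq c\}.
\]
This is a subring, as taking an upper left block is a homomorphism. Let $\pi_1$ be the projection to $P$, and let $z_1=(p^ne_{0,c},0)$. Both $T$ and $P$ have class less than $2c$, so $S_1^{(d)} \subseteq \gamma_{2c}(S_1)=0$. If $(a,y) \in S_1$ and $y \in B$, then all entries of $a$ other than $a_{0,c}$ are divisible by $p$. Hence $p^n(a,y)=y_{0,c}\,z_1$.
\end{proof}

The next proof uses a Lie algebra form of the Magnus embedding.

\begin{lemma} \label{camina}
There is a cover $(S_2,\pi_2,z_2)$ with $pS_2=0$ and $\gamma_{4c}(S_2)=0$ that has the following property. If $x \in S_2$ and $\pi_2(x) \neq 0$, then $[u,x]=z_2$ for some $u \in \ker \pi_2$.
\end{lemma}

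\begin{proof}
Let $U$ be the universal enveloping algebra of $P$, with augmentation ideal $J$. Set
\[
R:=U/(BU+J^{2c}), \qquad W:=J/(BJ+J^{2c}).
\]
Then $R$ is a finite dimensional algebra and $W$ is a left $R$-module. The natural map $\delta:P \rightarrow W$ satisfies $\delta([x,y])=x\delta(y)-y\delta(x)$.

We claim that $\delta$ is injective. Order a homogeneous basis of $P$ so that it begins with a basis of $B$, and consider the resulting Poincar\'e--Birkhoff--Witt basis of $U$. As $B$ is abelian, $BJ$ is spanned by basis monomials of length at least two. Also, $J^{2c}$ lies in the span of the basis monomials of degree at least $2c$, and these have length at least two. So $(BJ+J^{2c}) \cap P=0$, as claimed.

Let $I$ be the dual space of $R$, made into a $P$-module by the rule $(xf)(r)=f(rx)$. Let $\Theta$ be the space of linear maps $\theta:P \rightarrow I$ satisfying $\theta([x,y])=x\theta(y)-y\theta(x)$. Each such $\theta$ gives a derivation $(f,x) \mapsto (\theta(x),0)$ of $I \rtimes P$, and the product of any two of these derivations is zero. We can therefore form the semidirect product $S_2=I \oplus P \oplus \Theta$, with bracket
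\[
[(f,x,\theta),(f',x',\theta')]=(xf'-x'f+\theta(x')-\theta'(x),\ [x,x'],\ 0).
\]
Let $\pi_2$ be the projection to $P$, and let $z_2 \in I$ be the augmentation $R \rightarrow \ff_p$. Then $z_2$ is central. Since $BI=0$, the ideal $I \oplus B$ is abelian. The quotient by this ideal is $(P/B) \times \Theta$, which has derived length $d-1$. Thus $S_2^{(d)}=0$. Moreover, $\gamma_{2c}(S_2) \subseteq I$ and so $\gamma_{4c}(S_2) \subseteq J^{2c}I=0$.

Now let $x \in S_2$ with $\pi_2(x) \neq 0$, and put $w=\delta(\pi_2(x))$. As $w \neq 0$ and $J$ acts nilpotently on $W$, we have $w \notin Jw$. Pick a linear functional $\ell$ on $W$ with $\ell(w)=1$ and $\ell(Jw)=0$. The formula $\theta(y)(r)=\ell(r\delta(y))$ defines some $\theta \in \Theta$ with $\theta(\pi_2(x))=z_2$. We take $u=(0,0,\theta)$.
\end{proof}

For the third cover, we need a fact about centralizers, of a kind familiar from the theory of free solvable Lie algebras. We derive it from two standard results (see \cite{Re}). The Shirshov--Witt theorem says that every subalgebra of a free Lie algebra over a field is free. Lazard's elimination theorem says that, in the free Lie algebra on a disjoint union $\{h\} \cup Y$, the ideal generated by $Y$ is free on the elements $\ad(h)^j(y)$ with $j \geq 0$ and $y \in Y$.

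\begin{lemma} \label{cent}
Let $\lr$ be an ideal of a free Lie algebra $\lf$ over a field $K$. If $\xi \in \lf \setminus \lr$, $\eta \in \lf$ and $[\xi,\eta] \in [\lr,\lr]$, then $\eta \in K\xi+[\lr,\lr]$.
\end{lemma}

\begin{proof}
The subspace $\lh=K\xi+K\eta+\lr$ is a subalgebra of $\lf$, and so is free. Say $\lh/\lr$ has dimension two. Then $\lh/\lr$ is the quotient of the three dimensional Heisenberg algebra by its center, and the map $\lh \rightarrow \lh/\lr$ lifts to that algebra. The lift sends $\lr$ into the center, so it kills $[\lr,\lr]$. It does not kill $[\xi,\eta]$, and this is a contradiction.

So, after subtracting a multiple of $\xi$ from $\eta$, we have $\eta \in \lr$. After a linear change of free generators, $\lh$ is free on $\{h\} \cup Y$ with $h \in \xi+\lr$ and $Y \subseteq \lr$. Then $\lr$ is the ideal of $\lh$ generated by $Y$. By the elimination theorem, $\ad(h)$ acts injectively on $\lr/[\lr,\lr]$. As $\ad(\xi)$ acts there in the same way, we get $\eta \in [\lr,\lr]$.
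\end{proof}

\begin{cor} \label{indep}
Let $\lf$ be a free Lie algebra over $K$ and let $X=\lf/[\gamma_c(\lf),\gamma_c(\lf)]$. If $\xi \in X \setminus \gamma_c(X)$ and $\eta \in X \setminus K\xi$, then the elements $\ad(\xi)^j(\eta)$, $j \geq 0$, are linearly independent over $K$.
\end{cor}

\begin{proof}
The algebra $X$ is graded by the positive integers. For $0 \neq \zeta \in X$, let $o(\zeta)$ be the least degree in which $\zeta$ has a nonzero component. Write $\eta_j=\ad(\xi)^j(\eta)$. If $\eta_j \notin K\xi$, then $\eta_{j+1} \neq 0$ by Lemma \ref{cent}, and $o(\eta_{j+1}) \geq o(\xi)+o(\eta_j)$. In particular, $\eta_{j+1} \notin K\xi$. By induction, all $\eta_j$ are nonzero and the numbers $o(\eta_j)$ are strictly increasing.
\end{proof}

\begin{lemma} \label{generic}
There is an integer $n \geq 4c$, depending only on $d$, such that for all sufficiently large $p$ there is a cover $(S_3,\pi_3,z_3)$ with the following properties.
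\begin{enumerate}
\item We have $p^nS_3=0$ and $\gamma_{n+1}(S_3)=0$.
\item Let $x,y \in S_3$. If $\pi_3(x)$ and $\pi_3(y)$ are linearly independent and do not both lie in $B$, then $z_3$ is an integer multiple of $\ad(x')^j(y')$ for some $x',y' \in \zz x+\zz y$ and some $j \geq 4c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the free Lie ring over $\zz$ on $2c$ generators, and set
\[
\Lambda:=F/[\gamma_c(F),\gamma_c(F)]=\bigoplus_{j \geq 1}\Lambda_j,
\]
where $\Lambda_j$ is the homogeneous component of degree $j$. As an abelian group, $\Lambda_j$ is generated by at most $(2c)^j$ elements. Note that $\Lambda^{(d)}=0$. Since $B$ is abelian, sending the generators to the matrix units of degree one defines a surjection $\pi:\Lambda \rightarrow P$. Set
\[
D:=(2c)^{2c+1}, \qquad n:=(4c+2D+2)c.
\]
Take $p$ so large that none of $\Lambda_1,\ldots,\Lambda_n$ has an element of order $p$.

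We filter $\Lambda$ by the ideals
\[
\Lambda(k):=\sum_{i+j \geq k}p^i\Lambda_j \qquad (k \geq 1).
\]
Then $\Lambda(1)=\Lambda$, $p\Lambda(k) \subseteq \Lambda(k+1)$, $[\Lambda(k),\Lambda(l)] \subseteq \Lambda(k+l)$ and $\pi(\Lambda(k))=\gamma_k(P)$. Let $\lgr=\ff_p[t] \otimes \Lambda$, a Lie algebra that is free as an $\ff_p[t]$-module. Give $t^i \otimes \Lambda_j$ {\it weight} $i+j$, and let $\lgr_k$ be the component of weight $k$. By our choice of $p$, the rule $t^i \otimes a \mapsto p^ia$ identifies $\lgr_k$ with $\Lambda(k)/\Lambda(k+1)$ for all $k \leq n$. These identifications respect brackets, and multiplication by $t$ corresponds to multiplication by $p$.

Call a pair $(\xi,\eta)$ {\it admissible} if $\xi \in \lgr_k$ and $\eta \in \lgr_l$ for some $k<c$ and $l<2c$, and $\xi,\eta$ are linearly independent over $\ff_p(t)$. As $\lgr_1 \oplus \cdots \oplus \lgr_{2c-1}$ has dimension at most $D$ over $\ff_p$, there are at most $p^{2D}$ admissible pairs. For such a pair, let $V(\xi,\eta) \subseteq \lgr_n$ be the $\ff_p$-span of the elements
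\begin{equation} \label{words}
t^{\,n-jk-l}\ad(\xi)^j(\eta), \qquad 4c \leq j \leq 4c+2D.
\end{equation}
The exponents of $t$ are nonnegative by the choice of $n$. Since $0 \neq \xi \in \lgr_k$ and $k<c$, we can apply Corollary \ref{indep} with $K=\ff_p(t)$ and $X=K \otimes \Lambda$. We find that $\dim V(\xi,\eta)=2D+1$. The proportion of linear functionals on $\lgr_n$ that vanish on at least one of the spaces $V(\xi,\eta)$ is therefore at most
\[
p^{2D} \cdot p^{-(2D+1)}<1.
\]
Fix a nonzero functional $\phi$ that vanishes on none of them.

View $\phi$ as a map $\Lambda(n) \rightarrow \ff_p$. Its kernel lies between $\Lambda(n+1)$ and $\Lambda(n)$, so it is an ideal of $\Lambda$. Let $S_3=\Lambda/\ker \phi$, and let $z_3$ be the element of $\Lambda(n)/\ker \phi$ on which $\phi$ takes the value $1$. As $\pi(\Lambda(n))=0$, the map $\pi$ induces a surjection $\pi_3:S_3 \rightarrow P$ that kills $z_3$. Both $p^n\Lambda$ and $\gamma_{n+1}(\Lambda)$ lie in $\Lambda(n+1)$. Hence $(S_3,\pi_3,z_3)$ is a cover satisfying (1).

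To prove (2), we lift $x$ and $y$ to $\Lambda$. For $a \in \Lambda$ with $\pi(a) \neq 0$, let $\nu(a)$ be the largest $k$ such that $a \in \Lambda(k)$, and note that $\nu(a)<2c$. Among the pairs $x',y' \in \zz x+\zz y$ with linearly independent images in $P$, pick one for which $\nu(x')+\nu(y')$ is largest. Put $k=\nu(x')$ and $l=\nu(y')$, and label the pair so that $k \leq l$. The images of $x',y'$ span the same plane as those of $x,y$. This plane does not lie in $B$, so $k<c$.

Let $\xi \in \lgr_k$ and $\eta \in \lgr_l$ be the classes of $x'$ and $y'$. Say these are dependent over $\ff_p(t)$. Clearing denominators and comparing components of highest weight, we get $\eta=bt^{l-k}\xi$ for some integer $b$. Replacing $y'$ with $y'-bp^{l-k}x'$ then keeps the images in $P$ independent and increases $\nu(y')$, contrary to our choice. So $(\xi,\eta)$ is admissible, and $\phi$ is nonzero on one of the elements (\ref{words}). For the corresponding $j$, the image in $S_3$ of $p^{\,n-jk-l}\ad(x')^j(y')$ is a nonzero multiple of $z_3$.
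\end{proof}

For the rest of this section, $n$ is as in Lemma \ref{generic}, and $p>n$ is large enough for that lemma to apply.

\begin{prop} \label{glue}
There is a cover $(L,\pi,z)$ with $\gamma_{n+1}(L)=0$ such that the following hold for all $x,y \in L$.
\begin{enumerate}
\item If $\pi(x) \neq 0$, then $[u,x]=z$ for some $u \in \ker \pi$.
\item If $\beta(\pi(x),\pi(y)) \neq 0$, then either $z \in \zz x+\zz y$, or $z$ is an integer multiple of $\ad(x')^j(y')$ for some $x',y' \in \zz x+\zz y$ and some $j \geq 4c$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the covers from Lemmas \ref{power}, \ref{camina} and \ref{generic}, using the same $n$ in the first and the third. Let $L$ be the quotient of
\[
\{(x_1,x_2,x_3) \in S_1 \times S_2 \times S_3: \pi_1(x_1)=\pi_2(x_2)=\pi_3(x_3)\}
\]
by the central ideal
\[
\{(a_1z_1,a_2z_2,a_3z_3): a_i \in \ff_p,\ a_1+a_2+a_3=0\}.
\]
Let $\pi:L \rightarrow P$ be induced by the maps $\pi_i$, and let $z$ be the common image of $(z_1,0,0)$, $(0,z_2,0)$ and $(0,0,z_3)$. Then $(L,\pi,z)$ is a cover with $\gamma_{n+1}(L)=0$. We get (1) from Lemma \ref{camina}, using a triple of the form $(0,u,0)$.

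Now say $\beta(\pi(x),\pi(y)) \neq 0$. Assume first that $\pi(x),\pi(y) \in B$. By (\ref{onB}), we may suppose that $\pi(x)_{0,c} \neq 0$. Since $p^n$ annihilates $S_2$ and $S_3$, Lemma \ref{power} gives $p^nx=\pi(x)_{0,c}\,z$. Thus $z \in \zz x$.

Assume next that $\pi(x),\pi(y)$ do not both lie in $B$. They are linearly independent, as $\beta$ is alternating. Represent $x$ and $y$ by triples and apply Lemma \ref{generic}(2) to the third coordinates. Form $x'$ and $y'$ from $x$ and $y$ with the integer coefficients so obtained. As $j \geq 4c$, the first two coordinates of $\ad(x')^j(y')$ vanish. So, $z$ is a multiple of this element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $(L,\pi,z)$ be as in Proposition \ref{glue}. Define a second bracket on the additive group of $L$ by
\[
[x,y]^*:=[x,y]+\beta(\pi(x),\pi(y))\,z.
\]
Since $z$ is central and $\pi(z)=0$, it follows from (\ref{cocycle}) that this gives a Lie ring $L^*$, in which $z$ is again central. Let $w$ be a Lie monomial of length $k \geq 2$, and write $w^*$ for its evaluation in $L^*$. Only the outermost bracket in $w$ is affected by the change, so
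\begin{equation} \label{mono}
w^*(x_1,\ldots,x_k)=w(x_1,\ldots,x_k)+w(\tilde x_1,\ldots,\tilde x_k)_{0,2c}\,z,
\end{equation}
where $\tilde x_i \in E$ is any preimage of $\pi(x_i)$. As $E$ has class $2c$, we have $w^*=w$ when $k>2c$. In particular, $\gamma_{n+1}(L^*)=0$. Let $G$ and $G^*$ be the groups obtained from $L$ and $L^*$ by Theorem \ref{laz}.

We begin with (3). We have $L^{(d)}=0$, while $\pi(L^{(d-1)})=B \neq 0$. So $\dl(G)=d$. Now apply (\ref{mono}) to the monomial of length $2^d$ whose values span the $d$-th derived ideal. This monomial vanishes on $L$, and $E^{(d)}$ is spanned by $e_{0,2c}$. Hence $(L^*)^{(d)}=\zz z$, and $\dl(G^*)=d+1$.

Next we prove (1). The power maps agree, since in both groups $x^k=kx$. Let $X$ be an additive subgroup of $L$ that is closed under one of the two brackets, and let $x,y \in X$. If $\beta(\pi(x),\pi(y))=0$, then $[x,y]=[x,y]^*$. Otherwise, Proposition \ref{glue}(2) shows that $z \in X$, because a monomial of length $j+1>2c$ takes the same values in $L$ and in $L^*$. In either case, $X$ contains both $[x,y]$ and $[x,y]^*$. Thus $L$ and $L^*$ have the same subrings, and $G$ and $G^*$ have the same subgroups.

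It remains to prove (2). Set $M=\ker \pi$ and $Z=\zz z$. The two brackets agree modulo $Z$, and they agree exactly when one argument lies in $M$. Therefore, $G/Z$ and $G^*/Z$ are the same group, $M$ has the same multiplication in $G$ and in $G^*$, and each element induces the same automorphism of $M$ by conjugation in both groups. In particular, the conjugacy classes contained in $M$ agree. If $x \notin M$, take $u$ as in Proposition \ref{glue}(1). In both groups, conjugation by $ku$ sends $x$ to $x+kz$. So, in both groups, the class of $x$ is the full preimage of its class modulo $Z$.

The irreducible characters with $Z$ in their kernels agree, as they come from the common quotient by $Z$. Let $\chi$ be any other irreducible character of $G$. There is some scalar $\omega \neq 1$ such that $\chi(x+z)=\omega\chi(x)$ for all $x$. By the previous paragraph, $\chi$ vanishes outside $M$. Let $\psi$ be an irreducible constituent of the restriction of $\chi$ to $M$, and let $\chi^*$ be an irreducible character of $G^*$ lying over $\psi$. As $Z$ is not in the kernel of $\psi$, the same argument shows that $\chi^*$ vanishes outside $M$. By Clifford's theorem, the restrictions of $\chi$ and $\chi^*$ to $M$ are positive multiples of the sum of the conjugates of $\psi$, and this sum is the same for both groups. Both characters have norm one, so $\chi=\chi^*$. Exchanging the roles of $G$ and $G^*$ completes the proof.
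\end{proof}

\section{Proof of Theorem \ref{bound}} \label{ubsec}

Under the hypotheses of Theorem \ref{bound}, the group $H$ has a normal series of length $d$ with factors in $\cp$. Each factor can have derived length two. We show that two consecutive factors, below the first, account for at most three terms of the derived series of $H$.

\begin{lemma} \label{centext}
Let $K$ be a finite group with a central subgroup $Z$ such that $K/Z \in \cp$. Then $K''=1$.
\end{lemma}

\begin{proof}
As $K$ is nilpotent, we may take it to be a $p$-group. By Theorem \ref{iwa}, $K=A\langle g \rangle$, where $A/Z$ is abelian and $g$ raises each element of $A/Z$ to the power $\lambda=1+p^s$. Commutators of elements of $A$ are central in $K$. So, for $a,b \in A$, we have
\[
[a,b]=[a,b]^g=[a^\lambda,b^\lambda]=[a,b]^{\lambda^2}.
\]
The $p$-part of $\lambda^2-1$ is $p^s$ if $p$ is odd and $2^{s+1}$ if $p=2$. In both cases it divides $p^{2s}$, and so $[a^{p^s},b^{p^s}]=[a,b]^{p^{2s}}=1$. As $K' \leq \mho_s(A)Z$, we see that $K'$ is abelian.
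\end{proof}

The subgroups $\Omega_i$ and $\mho_i$ are joins of cyclic subgroups that can be recognized in the lattice. Therefore, the following facts pass from abelian $p$-groups to all $p$-groups $N \in \cp$.
\begin{itemize}
\item[(a)] The exponent of $\Omega_i(N)$ divides $p^i$.
\item[(b)] If one of $\mho_i(N)$, $\mho_i(N)/\mho_{i+1}(N)$ and $N/\Omega_i(N)$ is cyclic, then all three are.
\item[(c)] For $X,Y \leq N$, we have $\mho_i(\langle X,Y \rangle)=\langle \mho_i(X),\mho_i(Y) \rangle$.
\end{itemize}
We note also that, for $\lambda$ as in Theorem \ref{iwa},
\begin{equation} \label{lte}
\lambda^j \equiv 1 \bmod p^m \quad \mbox{if and only if} \quad j(\lambda-1) \equiv 0 \bmod p^m.
\end{equation}

\begin{lemma} \label{canon}
Let $N=A\langle g \rangle \in \cp$ be as in Theorem \ref{iwa}. Assume that $N$ has exponent $p^m>1$ and that $\mho_{m-1}(N)$ is not cyclic. Then $A$ has exponent $p^m$, and $x^{-1}x^\alpha$ centralizes $A$ for all $x \in N$ and all $\alpha \in \operatorname{Aut}(N)$.
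\end{lemma}

\begin{proof}
The first claim follows from (c). There is thus a homomorphism $f:N \rightarrow (\zz/p^m\zz)^\times$ such that $a^x=a^{f(x)}$ for all $a \in A$ and $x \in N$. Its kernel $C$ has the form $A\langle g^k \rangle$ and is abelian. By (\ref{lte}), we have $(g^k)^\lambda=g^k$. It follows that
\[
b^x=b^{f(x)} \quad \mbox{for all } b \in C \mbox{ and } x \in N.
\]
Fix $a \in A$ of order $p^m$ and set $u=a^\alpha$. Then $u$ has order $p^m$ and $\langle u \rangle \lhd N$. It suffices to show that $u \in C$. Indeed, in that case
\[
u^{f(x^\alpha)}=u^{x^\alpha}=(a^x)^\alpha=u^{f(x)},
\]
so $f(x^\alpha)=f(x)$.

If some $b \in C$ of order $p^m$ satisfies $\langle b \rangle \cap \langle u \rangle=1$, then these two normal subgroups commute and $f(u)=1$. Otherwise, $\mho_{m-1}(C)$ is the subgroup $Y$ of order $p$ in $\langle u \rangle$. By (c), $g$ then has order $p^m$ and $Y \not\leq \langle g \rangle$. Write $u=bg^j$ with $b \in C$, and set $X=\langle u,g \rangle=\langle b,g \rangle$. As $\mho_{m-1}(X)$ is not cyclic, $b$ has order $p^m$. Hence $Y \leq \langle b \rangle$ and $\langle b \rangle \cap \langle g \rangle=1$.

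Write $u^g=u^\mu$. Then
\[
\langle u^{\mu-1} \rangle=X'=\langle b^{\lambda-1} \rangle.
\]
Comparing orders, we see that $\mu-1$ and $\lambda-1$ generate the same ideal of $\zz/p^m\zz$. Reducing modulo $\langle b \rangle$, we get $g^{j(\mu-1)}=1$. So $p^m$ divides $j(\lambda-1)$, and $f(u)=\lambda^j=1$ by (\ref{lte}).
\end{proof}

\begin{prop} \label{abel}
If $N$ is a normal subgroup of a finite group $H$ and $N \in \cp$, then $[N,H']$ is abelian.
\end{prop}

\begin{proof}
Treating each Sylow subgroup of $N$ separately, we may assume that $N=A\langle g \rangle$ is a $p$-group as in Theorem \ref{iwa}. Set $K=[N,H']$, and let $m \geq 0$ be least such that $\mho_m(N)$ is cyclic. If $m=0$ then $N$ is cyclic and we are done, so say $m \geq 1$.

By (b), $N/\Omega_m(N)$ is cyclic and so is centralized by $H'$. Thus $K \leq \Omega_m(N)$, and the exponent of $K$ divides $p^m$ by (a). Again by (b), Lemma \ref{canon} applies to $N/\mho_m(N)$. The image of $A$ in this quotient therefore has exponent $p^m$ and is centralized by $K$. So, each element of $K$ acts on $A$ as a power $\lambda^j \equiv 1 \bmod p^m$. It follows that $K \cap A$ is central in $K$. As $K/(K \cap A)$ is cyclic, $K$ is abelian.
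\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $d \geq 1$. Let $N_i \lhd H$ be the image of $G^{(i)}$. Then $N_i/N_{i+1} \in \cp$ for all $i$, and $N_i=1$ for $i \geq d$. We claim that
\begin{equation} \label{steps}
H^{(3k+1)} \leq N_{2k+1}
\end{equation}
for all $k \geq 0$.

All subgroups of $G$ containing $G'$ are normal, so all subgroups of $H/N_1$ are normal. Since $H/N_1$ has no quaternion subgroup of order eight, it is abelian by Dedekind's theorem. This gives (\ref{steps}) for $k=0$.

Now assume (\ref{steps}) for some $k$, and put $K=H^{(3k+1)}$ and $N=N_{2k+2}$. The group $K/(K \cap N)$ embeds in $N_{2k+1}/N$, and so lies in $\cp$. Applying Lemma \ref{centext} to $K/[K \cap N,K]$, and using $K \leq H'$, we obtain
\[
K'' \leq [K \cap N,K] \leq [N,H'].
\]
By Proposition \ref{abel}, the image of $[N,H']$ in $H/N_{2k+3}$ is abelian. Therefore $H^{(3k+4)}=K^{(3)} \leq N_{2k+3}$, and (\ref{steps}) follows by induction.

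If $d=2k+1$, then (\ref{steps}) gives $\dl(H) \leq 3k+1$. If $d=2k+2$, then $N_{2k+1} \in \cp$ is metabelian, and (\ref{steps}) gives $\dl(H) \leq 3k+3$. In both cases, $\dl(H) \leq \lfloor 3d/2 \rfloor$.
\end{proof}

\end{document}
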